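\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\title{Positive Partition Functions of Space-Filling Multiple SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Commuting families of $\SLE_\kappa$ curves correspond to positive M\"obius covariant solutions of the BPZ equations. The extremal families are expected to be labelled by planar link patterns. We prove that this classification fails for every $\kappa>8$. For six marked points we determine the cone of positive solutions: it has eight extreme rays when $8<\kappa<12$, and five when $\kappa\ge12$. For eight marked points and $\kappa>8$, $\kappa\neq10$, we give a positivity criterion and show that there are uncountably many extreme rays. For $\kappa>16$ there are infinitely many for every larger number of points as well. The proofs continue the Coulomb gas integrals of Feng, Peltola, and Wu past $\kappa=8$, and combine their fusion asymptotics with a maximum principle on the associahedron.
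\end{abstract}

\tableofcontents

\section{Introduction}

Schramm~\cite{Sch00} showed that conformal invariance and the domain Markov property leave a single parameter $\kappa$ for the law of one random curve. Bauer, Bernard, and Kyt\"ol\"a~\cite{BBK05} and Dub\'edat~\cite{Dub07} took up the same problem for several curves in a polygon. If the curves can be grown in any order, then all their drifts come from one positive \emph{partition function}, which solves the Belavin--Polyakov--Zamolodchikov (BPZ) equations. To classify commuting $\SLE_\kappa$ curves is therefore to describe a convex cone of positive solutions. The picture proposed in~\cite{BBK05} is that its extreme rays are the ``pure geometries'', one for each planar link pattern.

Much is known for $\kappa<8$. Under a growth bound, Flores and Kleban~\cite{FK15} proved that the solution space has Catalan dimension, with coordinates given by iterated collisions of neighbouring points. The dual basis of pure partition functions was constructed and shown to be positive in~\cite{KP16,PW19,Wu20,FLPW24}. Chen, Huang, and Wu~\cite{CHW26} recently removed the growth bound, and the radial problem is studied in~\cite{HW26}. At $\kappa=8$, a positive basis indexed by link patterns arises from the uniform spanning tree~\cite{LPW21}. For $\kappa>8$, where $\SLE_\kappa$ is space-filling~\cite{RS05}, we know of no description of the cone beyond four marked points.

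The purpose of this article is to decide whether link patterns still classify commuting curves when $\kappa>8$. They do not, for any such $\kappa$. Our starting point is the method of Feng, Peltola, and Wu~\cite{FPW22}. They attach a Coulomb gas integral to each link pattern, identify it through its fusion asymptotics, and compute FK-Ising connection probabilities by following a martingale to the boundary of the configuration space. We use the same integrals in a range that they do not consider, and we use the martingale to decide which linear combinations are positive.

We fix the notation in Section~\ref{sec:setup} and state the results in Sections~\ref{sec:res6}--\ref{sec:res8}.

\subsection{Partition functions and Coulomb gas integrals}\label{sec:setup}

Throughout, $\kappa>8$ and
\[
a:=\frac4\kappa\in\Big(0,\frac12\Big),\qquad h:=\frac{6-\kappa}{2\kappa},\qquad \delta:=2\cos(\pi a).
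\]
Let $\Sol_N$ be the space of smooth real functions $Z$ on $\{x_1<\dots<x_{2N}\}$ with the following properties.
\begin{itemize}
\item[(PDE)] For every $j$,
\[
\Big[\frac\kappa2\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\partial_i-\frac{2h}{(x_i-x_j)^2}\Big)\Big]Z=0 .
\]
\item[(COV)] $Z(x)=\prod_i\varphi'(x_i)^h\,Z(\varphi(x))$ for every M\"obius map $\varphi$ of the upper half-plane that preserves the order of the points.
\end{itemize}
We impose no growth bound. Let $\K_N\subset\Sol_N$ be the cone of nonnegative solutions. Its nonzero elements are strictly positive (Remark~\ref{rem:strict}). Each of them defines a \emph{local multiple} $\SLE_\kappa$, in which the curve from $x_j$ is driven by $\ud W=\sqrt\kappa\,\ud B+\kappa\,\partial_j\log Z\,\ud t$. Rays of $\K_N$ correspond to these processes, and sums correspond to mixtures; see~\cite{Dub07} and~\cite[Appendix~A]{KP16}. The space $\Sol_N$ is finite-dimensional (Lemma~\ref{lem:dim}), so $\K_N$ is generated by its extreme rays.

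Let $\LP_N$ be the set of planar pairings of $\{1,\dots,2N\}$. We write $ij$ for the link $\{i,j\}$. As in~\cite{FPW22}, but without the normalizing constant, set for $\beta\in\LP_N$
\begin{equation}\label{eq:H}
H_\beta(x):=\prod_{i<j}(x_j-x_i)^{a/2}\int\!\cdots\!\int\prod_{r<s}(u_s-u_r)^{2a}\prod_{r,i}(u_r-x_i)^{-a}\,\ud u_1\cdots\ud u_N .
\end{equation}
The contours are disjoint arcs in the upper half-plane that realize $\beta$, oriented from left to right. The branch is positive when each $u_r$ lies just to the right of its starting point.

\subsection{Results: Six marked points}\label{sec:res6}

For four points the solution space is two-dimensional, so the first real question concerns six. The five patterns are
\[
Q=\{12,34,56\},\quad Q'=\{23,45,61\},\quad P_1=\{16,25,34\},\quad P_2=\{14,23,56\},\quad P_3=\{12,36,45\}.
\]

\begin{theorem}\label{thm:six}
For every $\kappa>8$, the functions $H_\beta$, $\beta\in\LP_3$, form a basis of $\Sol_3$.
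\begin{enumerate}
\item If $\kappa\ge12$, they span the five extreme rays of $\K_3$.
\item If $8<\kappa<12$, then $\K_3$ has exactly eight extreme rays. They are spanned by the five functions $H_\beta$ and by
\[
Y_i:=\delta\,(H_Q+H_{Q'})+H_{P_j}+H_{P_k}-(1-\delta^2)\,H_{P_i},\qquad\{i,j,k\}=\{1,2,3\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Results: Eight or more marked points}\label{sec:res8}

The fourteen patterns in $\LP_4$ consist of the eight rotations of $\{18,25,34,67\}$, which we call \emph{forks}, the three patterns
\[
J_1=\{18,23,45,67\},\qquad J_2=\{14,23,58,67\},\qquad J_3=\{18,27,36,45\},
\]
and their rotations $J_1',J_2',J_3'$ by one step. The $J_i$ are exactly the patterns that contain none of the links $12,34,56,78$. For $\xi\in(0,1)$, let $f_1(\xi)$, $f_2(\xi)$, $f_3(\xi)$ be the integrals of
\[
(v-u)^{2a}\,|u(u-\xi)(1-u)|^{-2a}\,|v(v-\xi)(1-v)|^{-2a}
\]
over $\{0<u<\xi<v<1\}$, $\{0<u<v<\xi\}$, and $\{\xi<u<v<1\}$, respectively.

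\begin{theorem}\label{thm:eight}
Let $\kappa>8$ and $\kappa\ne10$. The functions $H_\beta$, $\beta\in\LP_4$, form a basis of $\Sol_4$, and $\K_4$ has uncountably many extreme rays.

If $\kappa\ge16$, then $\sum_\beta c_\beta H_\beta\in\K_4$ if and only if $c_\beta\ge0$ for the eight forks,
\begin{equation}\label{eq:round}
c_{J_1}f_1+\delta\,c_{J_2}f_2+\delta\,c_{J_3}f_3\ge0\quad\text{on }(0,1),
\end{equation}
and \eqref{eq:round} also holds with $J_i'$ in place of $J_i$.
\end{theorem}

For $8<\kappa<16$, $\kappa\neq10$, the proof also characterizes $\K_4$: the conditions on the forks are replaced by finitely many linear inequalities, one for each triangulation of the octagon.

\begin{theorem}\label{thm:many}
If $\kappa>16$, then $\K_N$ has infinitely many extreme rays for every $N\ge4$.
\end{theorem}

\begin{corollary}
For every $\kappa>8$, either $\K_3$ or $\K_4$ has more extreme rays than there are link patterns.
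\end{corollary}

The mechanism is the following. When two neighbouring points collide, solutions behave like the power $2/\kappa$ or $1-6/\kappa$ of their distance. For $\kappa<8$ the second power dominates, and the two points disappear in the limit. For $\kappa>8$ the first dominates, and they leave behind a fused point that carries no second-order equation. Four fused points still have a cross-ratio, and positivity must then be imposed at each of its values. The proof has three steps.
\begin{itemize}
\item We write $H_\beta$ as a sum of real integrals. After an explicit normalization, it extends continuously to the compactified configuration space, which is an associahedron.
\item A martingale argument shows that a solution is nonnegative once it is nonnegative at the corners of the associahedron and, for $N=4$, on two of its edges.
\item We evaluate the solutions there.
\end{itemize}

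\begin{remark}
We do not determine whether $\K_N$ is finitely generated when $N\ge5$ and $8<\kappa\le16$, or when $(N,\kappa)=(4,10)$. In the last case $f_1,f_2,f_3$ become linearly dependent (Lemma~\ref{lem:wronskian}). The value $\kappa=10$ is nevertheless covered by Theorem~\ref{thm:six}.
\end{remark}

\paragraph{Organization of this article.} Section~\ref{sec:CG} treats the integrals and Section~\ref{sec:max} the maximum principle. Sections~\ref{sec:six}--\ref{sec:many} prove the three theorems. Appendices~\ref{app:dim} and~\ref{app:wr} contain a dimension bound and a Wronskian computation.

\section{Properties of the Coulomb gas integrals}\label{sec:CG}

By (COV), a solution $Z$ extends to all cyclically ordered configurations, and (PDE) holds in every affine chart. The function
\[
\widetilde Z:=Z\prod_{i\in\mathbb Z/2N}|x_{i+1}-x_i|^h
\]
is M\"obius invariant.

\subsection{Symmetry and real form}

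\begin{lemma}\label{lem:sym}
The functions $H_\beta$ satisfy \textnormal{(PDE)} and \textnormal{(COV)}. Rotations and reflections of the polygon permute the functions $\widetilde H_\beta$ as they permute the patterns $\beta$.
\end{lemma}

\begin{proof}
For $\kappa\in(4,6]$, we use~\cite[Theorem~1.9 and Proposition~1.10]{FPW22}. These state that $H_\beta$ satisfies (PDE) and (COV), and that, up to a nonzero constant independent of $\beta$,
\[
H_\beta=\sum_{\alpha\in\LP_N}(-\delta)^{\mathcal L(\alpha,\beta)}\mathcal Z_\alpha .
\]
Here $\mathcal Z_\alpha$ are the pure partition functions, and $\mathcal L(\alpha,\beta)$ is the number of loops formed by $\alpha$ and $\beta$. The dihedral group permutes the $\mathcal Z_\alpha$ and preserves $\mathcal L$, so the lemma holds in this range. In~\eqref{eq:H}, each variable meets only the integrable singularities at its own endpoints. Hence $H_\beta$ is analytic in $a\in(0,1)$, jointly with $x$, and the asserted identities persist.
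\end{proof}

To work in the \emph{frame} $p$ means to send $x_p$ to infinity. Denote the remaining points by $y_1<\dots<y_{2N-1}$. Discard the link of $\beta$ through $p$. Each of the other $N-1$ links spans a real \emph{segment}. We call the integration variables \emph{particles}.

An \emph{arrangement} $\Omega$ is a subset of $\{u_1<\dots<u_{N-1}\}$ given by prescribing the number of particles in each gap $(y_i,y_{i+1})$. It is \emph{admissible} if the particles can be matched with the links so that each lies in the segment of its link. For a link $\ell$, let $k_\ell$ be the number of particles in its segment minus the number of links strictly inside $\ell$. Put $[k]:=\sin(k\pi a)/\sin(\pi a)$ and
\[
w:=\prod_i(y_{i+1}-y_i)^h\prod_{i<j}(y_j-y_i)^{a/2}\prod_{r<s}|u_s-u_r|^{2a}\prod_{r,i}|u_r-y_i|^{-a}.
\]

\begin{lemma}\label{lem:real}
In every frame,
\begin{equation}\label{eq:real}
\widetilde H_\beta=B(1-a,1-a)\sum_{\Omega\ \mathrm{admissible}}\ \prod_\ell[k_\ell]\int_\Omega w\,\ud u ,
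\end{equation}
where $B$ is the Beta function. In particular, $H_\beta$ is real.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym} we may take $p=2N$. Let $x_{2N}=L\to\infty$, and substitute $u=Lv$ for the variable of the link through $p$. The powers of $L$ in $\widetilde H_\beta$ cancel, and the $v$-integral tends to $B(1-a,1-a)$. What remains is an integral of the form~\eqref{eq:H} with $2N-1$ points and $N-1$ variables.

Press its contours onto the real line. Passing above a marked point multiplies the integrand by $e^{i\pi a}$, and passing above another variable multiplies it by $e^{-2i\pi a}$. The phase is thus a product over pairs of nested links. A pair contributes $1$ if the outer particle lies outside the inner segment. Otherwise it contributes $e^{i\pi a}$ or $e^{-i\pi a}$, according as the outer particle is to the left or to the right of the inner one.

Fix $\Omega$ and sum over the matchings, treating the links from the inside out. When $\ell$ is reached, its segment contains $k_\ell$ unmatched particles, whatever the earlier choices were. The choice among them contributes $\sum_{j=0}^{k_\ell-1}e^{i\pi a(2j+1-k_\ell)}=[k_\ell]$.
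\end{proof}

Formulas of this kind are familiar from the quantum group approach to Coulomb gas integrals; see~\cite{KP20}. Call a frame \emph{good} for $\beta$ if every chain of nested retained links has length less than $\kappa/4$. Then $1\le k_\ell<1/a$, so all coefficients in~\eqref{eq:real} are positive.

Chains of length two are always allowed. For $N\le4$, a chain of length three occurs only when $\beta$ is a rotation of $J_3$ and $p$ is linked to a neighbour. Hence every pattern has a good frame, and $H_\beta>0$, for $N\le4$.

\subsection{Boundary values on the associahedron}

Let $\A$ be the closure, in the real Deligne--Mumford space, of the set of cyclically ordered $2N$-tuples modulo M\"obius maps. We recall its standard description~\cite{Dev99,Bro09}. It is a compact manifold with corners.
\begin{itemize}
\item Facets correspond to \emph{cuts} $e$, that is, partitions of the marked points into two arcs with at least two points each. If $\{i,\dots,j\}$ is one of the arcs, then
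\[
\chi_e:=\frac{(x_j-x_i)(x_{j+1}-x_{i-1})}{(x_j-x_{i-1})(x_{j+1}-x_i)}\in(0,1)
\]
is a defining function of the facet. The functions $\chi_e$ embed $\A$ in a cube.
\item Faces correspond to non-crossing families of cuts, or equivalently to planar trees with $2N$ leaves. A point of an open face specifies, at each inner node, the positions of the branches on a circle, modulo M\"obius maps. \emph{Corners} correspond to trivalent trees.
\end{itemize}
In the frame $p$, we represent a cut by its arc $C$ not containing $p$, and call $C$ a \emph{cluster}. The clusters of a face are nested under the \emph{top}, which is the set of all finite points. The ratios $\varepsilon_C:=\diam C/\diam(\text{parent of }C)$ and the relative positions of the children at each node are local coordinates. The quotient $\chi_C/\varepsilon_C$ is smooth and positive.

For an integer $s$, put
\[
h_s:=\frac a4\,s(s+2)-\frac s2,\qquad\text{so that}\qquad h_1=h,\qquad h_s-h_{s-2}=as-1 .
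\]
Suppose that $m\ge1$ marked points and $k$ particles are contracted by a factor $t$. Counting the factors of $w$ shows that
\begin{equation}\label{eq:scale}
w\,\ud u\quad\text{scales like}\quad t^{\,h_{m-2k}-h}.
\end{equation}
For $c\ge0$, let $s(c)$ be the largest $s\in\{c,c-2,\dots\}$ with $as\le1$. It minimizes $h_s$ over this set. The only other minimizer is $s(c)-2$, and this occurs exactly when $a\,s(c)=1$. Define
\[
\omega_c(t):=t^{\,h_{s(c)}-h}\times\begin{cases}1+|\log t|,&\text{if }a\,s(c)=1,\\ 1,&\text{otherwise.}\end{cases}
\]
Thus $s(2)=2$, which is where $\kappa>8$ enters. Also $s(3)=3$ if $a\le1/3$ and $s(3)=1$ otherwise, while $s(4)=4$ if $a\le1/4$ and $s(4)=2$ otherwise. Let $c_e(\beta)$ be the number of links of $\beta$ that cross the cut $e$.

\begin{proposition}\label{prop:cont}
The function $\widetilde H_\beta/\prod_e\omega_{c_e(\beta)}(\chi_e)$ extends continuously to $\A$.

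At a point where no vanishing $\chi_e$ carries a logarithm, its value is obtained by passing to the limit under the integral sign in~\eqref{eq:real}, in the region where each collapsing cluster $C$ carries exactly $(|C|-s(c_C(\beta)))/2$ particles.
\end{proposition}

\begin{proof}
This is an elementary instance of the push-forward of conormal distributions~\cite{Mel92}. Fix a frame and an admissible arrangement. The marked points and particles together range over a larger associahedron $\A'$, which maps to $\A$ by forgetting the particles. A facet of $\A'$ is a set $D$ of consecutive points and particles, say $m$ points and $k$ particles. If $m\ge2$, it lies over the cluster $C$ formed by its points, and we write $D\to C$. If $m\le1$, it maps onto $\A$.

Near any point of $\A'$ there are coordinates, including defining functions $t_D$ of the facets through that point, in which the map to $\A$ is
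\[
\varepsilon_C=\prod_{D\to C}t_D
\]
together with a projection in the other variables. This is the usual local form of the forgetful map~\cite{Knu83}. It can be read off from the coordinates above, after absorbing a positive factor into one $t_D$ for each $C$.

In these coordinates, $w\,\ud u$ is a smooth positive multiple of $\prod_Dt_D^{\lambda_D}$ times the fibre measure induced by the $\ud t_D/t_D$ and by Lebesgue measure in the other variables. For $m=0$ and $m=1$, the exponent $\lambda_D$ equals $(k-1)(1+ak)$ and $k(1+a(k-2))$, respectively. Both are positive, so these variables contribute finite measures.

For $D\to C$ we have $\lambda_D=h_{m-2k}-h$, by~\eqref{eq:scale}. The set $D$ contains at least as many particles as there are links inside $C$. Hence $m-2k\le c:=c_C(\beta)$ and
\[
\lambda_D\ge\lambda:=h_{s(c)}-h .
\]
Facets over $C$ that meet are nested, so they have different values of $k$. Therefore equality holds for at most one of them, or at most two if $a\,s(c)=1$.

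List the facets over $C$ as $D_1,\dots,D_r$, with $\lambda_1$ smallest. Their contribution at $\varepsilon_C=\varepsilon$ is the measure
\[
\mu_\varepsilon=\varepsilon^{\lambda_1}\prod_{i=2}^rt_i^{\lambda_i-\lambda_1}\frac{\ud t_i}{t_i}\qquad\text{on }\{t\in[0,1]^r:t_1\cdots t_r=\varepsilon\}.
\]
As $\varepsilon\to0$ there are three cases.
\begin{itemize}
\item If $\lambda_1>\lambda$, the total mass is $o(\varepsilon^\lambda)$.
\item If only $\lambda_1$ equals $\lambda$, then $\mu_\varepsilon/\varepsilon^\lambda$ converges weakly to a finite measure on $\{t_1=0\}$.
\item If $\lambda_1=\lambda_2=\lambda$, then $\mu_\varepsilon/(\varepsilon^\lambda|\log\varepsilon|)$ converges weakly to a finite measure on $\{t_1=t_2=0\}$.
\end{itemize}
In every case, $\mu_\varepsilon/\omega_c(\varepsilon)$ is weakly continuous up to $\varepsilon=0$. Different clusters involve disjoint sets of variables, so the same is true of the product of these measures. A partition of unity on $\A'$ now gives both claims.
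\end{proof}

Let $m_e$ be the size of the smaller arc of $e$, and define
\[
\widehat Z:=\widetilde Z\Big/\prod_e\omega_{m_e}(\chi_e).
\]
This normalization is invariant under rotations and reflections. Since $c_e(\beta)\le m_e$ and the two numbers have the same parity, we obtain the following.

\begin{corollary}\label{cor:vanish}
Each $\widehat H_\beta$ is continuous on $\A$. It vanishes on the facet $e$ if $s(c_e(\beta))<s(m_e)$. In particular, it vanishes on the facet where two linked neighbours collide.
\end{corollary}

\subsection{Lower bounds}

For a corner $T$ and $\eta>0$, let $U_T(\eta):=\{\chi_e\ge\eta\text{ for all }e\notin T\}\subset\A$. As $\eta\to0$, these sets exhaust every open face that has $T$ as a corner. On $U_T(\eta)$, the distance between two finite points is comparable to the diameter of the smallest cluster of $T$ (or the top) containing both.

A \emph{placement} assigns a site to the particle of each retained link, by the following rules.
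\begin{itemize}
\item It may be placed \emph{at} a cluster $C$, or at the top, if its segment meets $C$ and is not contained in a child of $C$.
\item It may be placed \emph{in the neck} of $C$ if its segment meets $C$ and is not contained in $C$. Each neck receives at most one particle.
\end{itemize}
Let $k_C$ count the particles placed at $C$, at a smaller cluster inside $C$, or in the neck of such a smaller cluster. Put $s_C:=|C|-2k_C$. We only occupy necks for which $s_C\in\{3,4\}$.

\begin{lemma}\label{lem:lower}
In a frame that is good for $\beta$, every placement gives, on $U_T(\eta)$,
\[
\widetilde H_\beta\ \gtrsim\prod_{C:\ \text{neck empty}}\chi_C^{\,h_{s_C}-h}\prod_{C:\ \text{neck occupied}}\omega_{s_C}(\chi_C).
\]
\end{lemma}

\begin{proof}
All terms of~\eqref{eq:real} are positive, so we may restrict the domain of integration. A particle placed at $C$ is restricted to a part of its segment whose length, and whose distance from each point of $C$, are comparable to $\diam C$. Such a part exists, because the segment either contains the gap between the children of $C$ or extends beyond $C$.

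A particle in the neck of $C$ is restricted to distances from $C$ between fixed multiples of $\diam C$ and of the diameter of the parent. We split this range dyadically. On a fixed proportion of each resulting box, all mutual distances are comparable to the relevant scales, and~\eqref{eq:scale} applies. An empty neck contributes $\chi_C^{h_{s_C}-h}$. An occupied neck contributes, up to constants,
\[
\chi_C^{\,h_{s_C}-h}\int_{\chi_C/2}^1r^{-as_C}\,\ud r\ \asymp\ \omega_{s_C}(\chi_C).\qedhere
\]
\end{proof}

We say that $\beta$ is \emph{visible} at $T$ if some placement, in a good frame, yields the bound $\prod_{e\in T}\omega_{m_e}(\chi_e)$. Then $\widehat H_\beta>0$ on every open face that has $T$ as a corner.

\section{A maximum principle}\label{sec:max}

Call a face \emph{terminal} if no leaf of its tree is attached to a node of degree at least four. For $N=3$, the terminal faces are the corners. For $N=4$, there are in addition two edges: the closed edge $E$ on which the pairs $12,34,56,78$ have collided, and its rotation $E'$.

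\begin{proposition}\label{prop:max}
Let $N\in\{3,4\}$, and suppose that some pattern is visible at each corner. A linear combination $Z$ of the $H_\beta$ is nonnegative if and only if $\widehat Z\ge0$ on all terminal faces.
\end{proposition}

\begin{proof}
Necessity follows from continuity. For the converse, let $Z_0:=\sum_\beta H_\beta$. By hypothesis, $\widehat Z_0>0$ on $\A$. Let $\mu$ be the minimum of $\widehat Z/\widehat Z_0$ on $\A$. Then $Y:=Z-\mu Z_0$ is a nonnegative solution, and $\widehat Y$ has a zero. Take a zero in an open face of the smallest possible dimension. By Lemma~\ref{lem:prop} below, this face is terminal. Hence $\mu\ge0$.
\end{proof}

The next lemma is a boundary version of the propagation of minima for degenerate elliptic equations~\cite{Bon69}.

\begin{lemma}\label{lem:prop}
Let $Y\ge0$ be a solution such that $\widehat Y$ is continuous on $\A$. Suppose that $\widehat Y(z)=0$, where $z$ lies in an open face whose tree has a leaf $j$ attached to a node of degree at least four. Then $\widehat Y$ vanishes at every point obtained from $z$ by moving this leaf between its two neighbouring branches. In particular, it has a zero on a face of smaller dimension.
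\end{lemma}

\begin{proof}
Choose interior configurations $x^{(n)}\to z$ and view them from the node in question. We may arrange that $x_j^{(n)}=0$ and that the other points converge to the finite positions of their branches. We may also arrange that the two neighbouring branches bound an interval $I\ni0$. Fix $v\in I$ and a compact interval $I'\subset I$ containing $0$ and $v$ in its interior. Let $z_v$ be the point $z$ with the leaf moved to $v$.

Let $g_t$ be the Loewner flow driven by $W=\sqrt\kappa B$. Let $X_t$ be the configuration with $j$th point $W_t$ and other points $g_t(x_i^{(n)})$. By (PDE) and It\^o's formula,
\[
M_t:=\prod_{i\ne j}g_t'(x_i^{(n)})^h\;Y(X_t)
\]
is a nonnegative local martingale. Stop it when $W$ leaves $I'$ or at a small time $\vartheta$, whichever comes first. The stopped process is a supermartingale.

Consider the event that $W$ stays in $I'$ up to time $\vartheta$ and that $|W_\vartheta-v|<\vartheta$. Its probability is positive and does not depend on $n$. On this event, the derivatives $g_\vartheta'(x_i^{(n)})$ are $1+O(\vartheta)$, and the distances between the points other than the $j$th change by factors $1+O(\vartheta)$. The distances to the $j$th point stay bounded above and below. Thus the normalization in $\widehat Y$ changes by a bounded factor, uniformly in $n$.

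The supermartingale inequality now shows that the infimum of $\widehat Y(X_\vartheta)$ on this event is at most $C(\vartheta)\,\widehat Y(x^{(n)})$, which tends to zero. Hence $\widehat Y$ has a zero whose coordinates $\chi_e$ are within $O(\vartheta)$ of those of $z_v$. Letting $\vartheta\to0$ gives $\widehat Y(z_v)=0$. Finally, let $v$ tend to an endpoint of $I$.
\end{proof}

\begin{remark}\label{rem:strict}
At interior points, the proof uses only continuity in the interior. It shows that the zero set of any $Y\in\K_N$ is invariant under moving each point between its neighbours. So $Y$ is either strictly positive or zero.
\end{remark}

\section{Six marked points: Proof of Theorem~\ref{thm:six}}\label{sec:six}

Up to rotations and reflections, there are three corners. The second column of the table lists the patterns in which no colliding pair is linked. By Corollary~\ref{cor:vanish}, all other $\widehat H_\beta$ vanish at that corner. The last two columns show that the first listed pattern is visible.
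\begin{center}
\begin{tabular}{l|l|c|l}
collapsed arcs & patterns & frame & placement for the first pattern\\\hline
$12,\ 34,\ 56$ & $Q'$ & $6$ & $45$ at the top, $23$ at $1234$\\
$12,\ 123,\ 45$ & $P_1,\ P_2$ & $5$ & $34$ at the top, $61$ in the neck of $123$\\
$12,\ 123,\ 56$ & $P_1,\ Q'$ & $5$ & $61$ at the top, $34$ in the neck of $123$
\end{tabular}
\end{center}
Suppose that $\sum_\beta c_\beta H_\beta=0$. The first row and its rotation give $c_Q=c_{Q'}=0$. The third row and its rotations then give $c_{P_i}=0$. By Lemma~\ref{lem:dim}, the $H_\beta$ form a basis. By Proposition~\ref{prop:max}, the cone $\K_3$ is cut out by the values at the corners.

\paragraph{The case $\kappa\ge12$.} Here $s(3)=3$. The patterns $P_2$ and $Q'$ have the link $23$ inside the arc $123$, so they vanish at the corners in the last two rows. The corner conditions are therefore $c_\beta\ge0$ for all $\beta$.

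\paragraph{The case $8<\kappa<12$.} Here $s(3)=1$, and no logarithms occur. Apply Proposition~\ref{prop:cont} in the frame $5$. At the corners in the last two rows, one particle lives at the top scale and the other at the scale of $123$. In each row, the integral over the top particle is the same for both patterns.

Rescale the cluster $123$ so that $x_1=x_2=0$ and $x_3=1$. The second particle then has density $|u|^{-2a}|u-1|^{-a}$. It ranges over $(-\infty,0)$, $(0,1)$, or $(1,\infty)$, according as its link is $61$, $23$, or $34$. By the reflection formula for the Gamma function, these three integrals are in the ratio
\[
B(1-2a,3a-1):B(1-2a,1-a):B(1-a,3a-1)\ =\ 1:(1-\delta^2):\delta .
\]
Note that $\delta\in(0,1)$. Taking all rotations and reflections, we find that $\K_3$ is defined by
\begin{equation}\label{eq:ineq}
c_R\ge0,\qquad c_{P_i}+(1-\delta^2)\,c_{P_j}\ge0,\qquad \delta\,c_{P_i}+(1-\delta^2)\,c_R\ge0,
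\end{equation}
for all $R\in\{Q,Q'\}$ and $i\ne j$.

The functions $H_\beta$ and $Y_i$ satisfy~\eqref{eq:ineq}. Conversely, let $Z\in\K_3$. If all its coefficients are nonnegative, it lies in the cone generated by the $H_\beta$. Otherwise $c_{P_i}=-(1-\delta^2)t$ for some $i$ and some $t>0$. Then~\eqref{eq:ineq} gives $c_{P_j}\ge t$ for $j\neq i$ and $c_R\ge\delta t$. So $Z-tY_i$ has nonnegative coefficients, and the eight functions generate $\K_3$.

None of them is redundant. The function $Y_i$ is the only one with $c_{P_i}<0$. Any nonnegative combination that involves some $Y_i$ has both $c_Q>0$ and $c_{Q'}>0$, so it is not one of the $H_\beta$. \qed

\section{Eight marked points: Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

\subsection{The corners}

Let $G$ be the sum of the eleven functions $H_\beta$ with $\beta\notin\{J_1,J_2,J_3\}$. Each of these patterns contains one of the links $12,34,56,78$, so $\widehat G=0$ on $E$.

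\begin{lemma}\label{lem:corners}
Some pattern is visible at each corner. If $\kappa<16$, then $\widehat G>0$ on $E'$ and at every corner outside $E$.
\end{lemma}

\begin{proof}
A trivalent tree with eight leaves has either a node whose branches contain $3,3,2$ leaves, or an edge with four leaves on each side. We work up to rotations and reflections.

In the first case, take the arcs to be $123$, $456$, $78$. Use the fork $\{18,25,34,67\}$ in the frame $8$. Place $67$ at the top, $25$ in the neck of $123$, and $34$ in the neck of $456$. This shows that the fork is visible.

In the second case, take the cut to be $1234|5678$. Suppose first that $\kappa\ge16$, and use $J_3$ in the frame $7$. The retained links $81,36,45$ each join $1234$ to one other point. Place each particle at the smallest cluster containing its link. Then move one particle from the parent of $1234$ into the neck of $1234$. We get $s_C=\min(|C|,8-|C|)$ for every cluster. Since $s(3)=3$, the pattern $J_3$ is visible.

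Suppose now that $\kappa<16$, so that $s(4)=2$. Each side of the cut splits either into two pairs or into a triple and a single point. The table covers all possibilities. In its last three rows, $p$ belongs to a colliding pair of the corner. The particle placed at the top is then the one whose link ends at the other point of this pair.
\begin{center}\small
\begin{tabular}{l|l|c|l}
collapsed arcs & pattern & $p$ & placement\\\hline
$12,34;\ 56,78$ & $J_1$ & $8$ & $67$ top; $45$ at $123456$; $23$ at $1234$\\
$123;\ 56,78$ & $\{18,25,34,67\}$ & $8$ & $67$ top; $25$ at $123456$; $34$ in neck of $123$\\
$123;\ 678$ & $\{18,27,34,56\}$ & $7$ & one of $81,56$ top, the other in neck of $12345$; $34$ in neck of $123$\\
$123;\ 567$ & $\{18,27,36,45\}$ & $6$ & one of $72,45$ top, the other in neck of $81234$; $81$ in neck of $123$\\
$123;\ 567$ & $\{16,25,34,78\}$ & $6$ & one of $78,25$ top, the other in neck of $81234$; $34$ in neck of $123$
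\end{tabular}
\end{center}
In each row, chains of retained links have length at most two, so the frame is good. Clusters of even size have $s_C=2$. Clusters of odd size have $s_C=3$ and an occupied neck. Hence each listed pattern is visible.

It remains to see which of these patterns occur in $G$. Every fork does. The last two rows concern the same corners, and after any rotation or reflection, one of their two patterns contains a link among $12,34,56,78$. The images of the first row are the endpoints of $E$ and $E'$. At the endpoints of $E'$ the visible pattern is $J_1'=\{12,34,56,78\}$, which occurs in $G$.
\end{proof}

\subsection{The edge}

Parametrize the interior of $E$ in the frame $8$ by $x_1=x_2=0$, $x_3=x_4=\xi$, $x_5=x_6=1$, and $x_7\to\infty$. Only $J_1,J_2,J_3$ contribute there. By Proposition~\ref{prop:cont}, one particle lives at the scale of $x_7$ and gives the same factor for all three patterns. The other two particles lie in $(0,1)$. They carry the coefficient $[2]=\delta$ when they share an interval. Thus, up to a common positive factor,
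\begin{equation}\label{eq:edge}
\big(\widehat H_{J_1},\widehat H_{J_2},\widehat H_{J_3}\big)\big|_E=(f_1,\ \delta f_2,\ \delta f_3).
\end{equation}
For $\kappa\ne10$, the Wronskian of these functions has no zero in $(0,1)$, by Lemma~\ref{lem:wronskian}. Let $\mathcal W$ be the three-dimensional space of continuous functions on $E$ that they span, and let $\mathcal W_+$ be its cone of nonnegative functions.

\begin{lemma}\label{lem:zeros}
Uncountably many points of $E$ occur as zeros of nonzero elements of $\mathcal W_+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corners}, the space $\mathcal W$ contains a function $g_0>0$ on $E$. Complete it to a basis $g_0,g_1,g_2$, and put $\gamma:=(g_1/g_0,\,g_2/g_0)$. This planar curve is continuous on $[0,1]$ and is not contained in a line. Since the Wronskian does not vanish, $\gamma'\ne0$ on $(0,1)$.

Choose a linear form $L_0\ne0$ with $L_0\gamma(0)=L_0\gamma(1)$. After changing its sign if necessary, the maximum of $L_0\gamma$ exceeds this common value. So for every $L$ close to $L_0$, the function $L\gamma$ attains its maximum at some $\xi_L\in(0,1)$. There $L\gamma'(\xi_L)=0$, so non-proportional forms give different points $\xi_L$. The function $g_0\cdot(L\gamma(\xi_L)-L\gamma)$ is a nonzero element of $\mathcal W_+$ that vanishes at $\xi_L$.
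\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Suppose that $\sum_\beta c_\beta H_\beta=0$. Restricting to $E$ and $E'$ gives $c_{J_i}=c_{J_i'}=0$. Next, consider the corner with collapsed arcs $812$, $567$, $12$, $34$, $56$. The only fork that does not vanish there is $\{16,23,45,78\}$, and it is visible by the first case in the proof of Lemma~\ref{lem:corners}. So its coefficient is zero, and by rotation so are those of all forks. By Lemma~\ref{lem:dim}, the $H_\beta$ form a basis.

By Proposition~\ref{prop:max} and Lemma~\ref{lem:corners}, a solution $Z$ lies in $\K_4$ if and only if $\widehat Z\ge0$ at the corners and on $E\cup E'$. By~\eqref{eq:edge}, the conditions on the two edges are~\eqref{eq:round} and its rotation.

Let $\kappa\ge16$, so that $s(m)=m$ for $m=2,3,4$. At a corner of type $(3,3,2)$, the only pattern that does not vanish is the fork with no link inside the three arcs. Every fork arises in this way. At a corner containing a cut with four points on each side, the only such pattern is the one whose four links all cross the cut. It is one of $J_2,J_3,J_2',J_3'$, and the same condition occurs at an endpoint of $E$ or $E'$. This proves the stated description of $\K_4$.

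We now claim that, for every $\kappa>8$ with $\kappa\ne10$, the restriction map $Z\mapsto\widehat Z|_E$ sends $\K_4$ onto $\mathcal W_+$. Given $g\in\mathcal W_+$, let $Z$ be the combination of $H_{J_1},H_{J_2},H_{J_3}$ with $\widehat Z|_E=g$. If $\kappa\ge16$, then $Z\in\K_4$ by the description just proved. If $\kappa<16$, then $\widehat G$ vanishes on $E$. By Lemma~\ref{lem:corners}, it is positive on the compact set formed by $E'$ and the corners outside $E$. Hence $Z+tG\in\K_4$ for large $t$, and this solution still restricts to $g$.

If $\K_4$ had only countably many extreme rays, then $\mathcal W_+$ would be generated by countably many nonzero elements. Each of them is analytic in the interior of $E$, so it has countably many zeros. Any zero of a nonzero element of $\mathcal W_+$ is a zero of one of these generators. This contradicts Lemma~\ref{lem:zeros}.
\end{proof}

\section{Many marked points: Proof of Theorem~\ref{thm:many}}\label{sec:many}

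Start from eight points, and let $I_k$ be the boundary arc between the $k$th point and the next one. Insert $2N-8$ further points into $I_1$, and link them in consecutive pairs. This turns $J_1,J_2,J_3$ into patterns $\beta_1,\beta_2,\beta_3\in\LP_N$.

A cut is determined by two boundary arcs. Its crossing number is the distance between these arcs in the tree dual to the pattern.
\begin{itemize}
\item For $J_1$, this tree is a star, with $I_1,I_3,I_5,I_7$ at the centre and $I_2,I_4,I_6,I_8$ at the leaves.
\item For $J_2$, it is the path $\{I_2\},\{I_1,I_3\},\{I_4,I_8\},\{I_5,I_7\},\{I_6\}$.
\item For $J_3$, it is the path $\{I_8\},\{I_1,I_7\},\{I_2,I_6\},\{I_3,I_5\},\{I_4\}$.
\end{itemize}
In each tree, the inserted links add leaves at the vertex of $I_1$. So all crossing numbers are at most four. Let $e$ be the cut through $I_4$ and $I_8$, and let $e'$ be the cut through $I_2$ and $I_6$. The crossing numbers of $(\beta_1,\beta_2,\beta_3)$ are $(2,0,4)$ at $e$ and $(2,4,0)$ at $e'$. At every other cut, those of $\beta_2$ and $\beta_3$ are at least that of $\beta_1$.

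Since $4a<1$, every frame is good for these patterns, and $s(c)=c$ for $c\le4$. Place each particle at the smallest cluster containing its link. Finitely many sets $U_T(\eta)$ cover $\A$, so Lemma~\ref{lem:lower} and Proposition~\ref{prop:cont} give
\[
\widetilde H_{\beta_i}\asymp\prod_{d}\chi_d^{\,h_{c_d(\beta_i)}-h},
\]
where $d$ runs over all cuts. We have $h_0>h_2>h_4$ and $h_1>h_3$. Therefore
\[
\frac{H_{\beta_2}}{H_{\beta_1}}\gtrsim\chi_e^{\,1-2a},\qquad \frac{H_{\beta_3}}{H_{\beta_1}}\gtrsim\chi_e^{\,4a-1}\chi_{e'}^{\,1-2a}.
\]
Moreover, $H_{\beta_2}/H_{\beta_1}\to0$ when we approach an interior point of the facet $e$.

The cuts $e$ and $e'$ cross, so $\chi_{e'}$ stays away from zero as $\chi_e\to0$. Hence $H_{\beta_3}/H_{\beta_1}\to\infty$ uniformly as $\chi_e\to0$, while $H_{\beta_2}/H_{\beta_1}$ is bounded below wherever $\chi_e$ is. Consider the set
\[
\Pi:=\{(\lambda,\nu)\in\R^2:\ \lambda H_{\beta_2}+\nu H_{\beta_3}-H_{\beta_1}\in\K_N\}.
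\]
By the above, its projection to the $\nu$-axis contains every $\nu>0$ but not $\nu=0$. If $\K_N$ had finitely many extreme rays, then $\Pi$ would be a polyhedron, and its projection would be closed. This is a contradiction. \qed

\appendix

\section{A bound on the dimension}\label{app:dim}

We need the following bound for $\kappa>8$. It comes from the principal symbols of the system, in the spirit of~\cite{Dub06}; see~\cite{CHW26} for a systematic study of the BPZ solution spaces.

\begin{lemma}\label{lem:dim}
We have $\dim\Sol_N\le2^{2N}$, $\dim\Sol_3\le5$, and $\dim\Sol_4\le14$.
\end{lemma}

\begin{proof}
By (PDE) and induction on the order, every derivative of $Z$ is a combination, with regular coefficients, of the $2^{2N}$ derivatives that involve each variable at most once. These derivatives satisfy a closed first-order system. So $Z$ is determined by their values at any one point $x$, which gives the first bound.

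Let $N\in\{3,4\}$, and filter $\Sol_N$ by the order of vanishing at $x$. If $F$ is the lowest homogeneous Taylor term of a solution, then (PDE) and (COV) give
\[
\partial_j^2F=0\quad\text{for all }j,\qquad\sum_jx_j^k\,\partial_jF=0\quad\text{for }k=0,1,2 .
\]
The linear forms that satisfy the last three equations have coefficients $q(x_j)/\prod_{i\ne j}(x_j-x_i)$, where $q$ is a polynomial of degree at most $2N-4$. Hence $F$ is a form on $\mathbb P^{2N-4}$, and the coordinate directions become points $p_1,\dots,p_{2N}$ on a rational normal curve, with parameters $x_j$. Let $V_d$ be the space of forms of degree $d$ with $\partial_{p_j}^2F=0$ for all $j$. Then $\dim\Sol_N\le\sum_d\dim V_d$, with $\dim V_0=1$ and $\dim V_1=2N-3$.

If $d\ge3$ and $\dim V_{d-1}\le1$, then $V_d=0$. Indeed, the first derivatives of $F\in V_d$ lie in $V_{d-1}$ and so are proportional. Thus $F$ is a multiple of a power of a linear form. That form vanishes at all the $p_j$, and these points span the space.

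The space $V_2$ consists of the quadrics through the $p_j$. For $N=3$, it is spanned by the conic, and the total is $1+3+1=5$. For $N=4$, eight points of the rational normal quartic impose independent conditions on quadrics, so $\dim V_2=15-8=7$. The space $V_3$ consists of the cubics singular at the $p_j$. Cubics in $\mathbb P^4$ that are singular at seven general points form a one-dimensional space; this is the classical exceptional case of the Alexander--Hirschowitz theorem~\cite{BO08}. Seven general points lie on a rational normal quartic, so $\dim V_3\le1$ for general $x$. The total is at most $1+5+7+1=14$.
\end{proof}

\section{The Wronskian on the edge}\label{app:wr}

\begin{lemma}\label{lem:wronskian}
For $a\in(0,1/2)$, the Wronskian of $(f_3,f_1,f_2)$ equals
\[
\frac{C(a)}{\Gamma(2-5a)}\,\big(\xi(1-\xi)\big)^{-10a},\qquad\text{with }C(a)>0 .
\]
In particular, it has no zero unless $\kappa=10$.
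\end{lemma}

\begin{proof}
Dotsenko and Fateev~\cite{DF84} showed that these double integrals solve a common monic third-order Fuchsian equation, whose only singular points are $0,1,\infty$. So the Wronskian is a constant times powers of $\xi$ and $1-\xi$. The two powers agree, by the symmetry $\xi\mapsto1-\xi$.

By Selberg's formula~\cite{Sel44},
\[
S(\alpha):=\int_{0<u<v<1}(uv)^{\alpha-1}\big((1-u)(1-v)\big)^{-2a}(v-u)^{2a}\,\ud u\,\ud v=C_1(a)\,\frac{\Gamma(\alpha)\Gamma(\alpha+a)}{\Gamma(\alpha+1-a)\Gamma(\alpha+1)},
\]
where $C_1$ is positive and analytic on $(0,1/2)$. For small generic $a$, as $\xi\to0$,
\[
f_3\to S(1-4a),\qquad f_1\sim B(1-2a,1-2a)^2\,\xi^{1-4a},\qquad f_2\sim S(1-2a)\,\xi^{2-6a}.
\]
These asymptotics may be differentiated, since the functions are sums of Frobenius series. The power in the Wronskian is therefore $-10a$, and the constant is
\[
(1-4a)(2-6a)\,S(1-4a)\cdot(1-2a)\,B(1-2a,1-2a)^2\,S(1-2a).
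\]
The first three factors multiply to $2C_1(a)\,\Gamma(2-3a)/\Gamma(2-5a)$. The others are positive and analytic on $(0,1/2)$. For fixed $\xi$, the Wronskian is also analytic in $a\in(0,1/2)$, so the formula holds on the whole interval.
\end{proof}

\end{document}
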